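# Short proofs of the Han–Liu theorems on exceptionally non-canonical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Liu reduced the termination of flips to the termination of terminal flips and the ACC for minimal log discrepancies of exceptionally non-canonical (enc) pairs. They also proved this ACC in dimension three. We give shorter proofs of both theorems at full strength. The threefold theorem is deduced from Reid's Riemann–Roch formula on a single extraction. The argument also proves the three-dimensional case of their conjecture that these minimal log discrepancies are discrete away from zero for finite coefficient sets.

## 1. Introduction

Varieties are quasi-projective over $\mathbb C$, and boundaries are effective $\mathbb R$-divisors. We write $a(G,X,B)$ for the log discrepancy of a divisor $G$ over $X$, and $\operatorname{mld}(X,B)$ for its infimum over all exceptional $G$.

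A pair is **enc** if exactly one exceptional divisor $E$ has log discrepancy at most $1$, and that log discrepancy is less than $1$. An enc pair is klt. Indeed, if a divisor on a log resolution had crepant coefficient at least $1$, then blowing up its general hyperplane sections would give infinitely many such $E$.

The two main theorems of Han and Liu are the following.

**Theorem 1** ([HL, Theorem 1.1]). *Fix $d$. Assume that*

1. *for every finite set $\Gamma\subset[0,1]$, the mlds of $d$-dimensional enc pairs with coefficients in $\Gamma$ satisfy the ACC, and*
2. *every sequence of $\mathbb Q$-factorial terminal flips in dimension $d$ terminates.*

*Then every sequence of lc flips in dimension at most $d$ terminates.*

**Theorem 2** ([HL, Theorem 1.4]). *For every DCC set $\Gamma\subset[0,1]$, the mlds of three-dimensional enc pairs with coefficients in $\Gamma$ satisfy the ACC.*

### Previous work

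The proofs in [HL] are the only ones I know. Termination has since been proved for projective lc fourfolds with rational boundary [OAI] and for projective klt pairs with big boundary [Has]. The ACC for mlds has been proved on each fixed threefold [Kk24]. These results contain neither theorem.

Most of [HL] is devoted to Theorem 2. Its proof is a simultaneous induction on three statements, with five cases according to the singularities of $X$ and of its index-one cover. One case needs a separate classification paper [HL2]. The proof also uses:

- Kawakita's classification of divisorial contractions [Kk05];
- the gap theorem for threefold mlds [Jia, LX];
- the ACC for threefold mlds near $1$ and for canonical thresholds [HLL, Che];
- the ACC for lc thresholds and for surface mlds;
- bounded complements and uniform rational polytopes [HLS].

### What is new

Our proof of Theorem 2 uses none of these results, no induction, and no case division by singularity type. Its only inputs specific to threefolds are the classical facts (S4) and (S5) below, which rest on the structure theory of terminal points. It gives a stronger statement.

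**Theorem 3.** *Let $\Gamma\subset[0,1]$ be a DCC set and let $\epsilon>0$. There is a positive integer $N$ with the following property. Let $(X,B)$ be a $\mathbb Q$-factorial enc threefold pair with coefficients in $\Gamma$ and $\operatorname{mld}(X,B)=a(E,X,B)\ge\epsilon$. Then*
$$a(E,X,0)\in\tfrac1N\mathbb Z\cap(0,N],\qquad \operatorname{ord}_ED\in\tfrac1N\mathbb Z\quad\text{for every Weil divisor $D$ on $X$.}$$

Consequently, for finite $\Gamma$, the mlds in Theorem 2 take only finitely many values above any $\epsilon>0$. This is [HL, Conjecture 1.9(2)] in dimension three, which was left open there. The existence of a gap below $1$, an input in [HL], also becomes a corollary (Section 5).

For Theorem 1 the gain is smaller. We keep the strategy of [HL], but one short lemma replaces their two-stage extraction and its appeal to [Liu, Lemma 5.3]. We also do not need to transfer the ACC hypothesis to lower dimensions.

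The idea of applying singular Riemann–Roch along an exceptional divisor is Kawakita's [Kk01, Kk05]. Diophantine approximation is a standard tool for toric mlds, and [Jia, HL] apply it to the weights of a group action. Here it is applied to the periodic terms of Riemann–Roch.

## 2. Standard results used

Besides adjunction, the negativity lemma and basic surface theory, we use the following.

**(S1) MMP** ([KM, Proposition 2.36], [BCHM, Corollaries 1.4.2 and 1.4.3]). A klt pair has finitely many exceptional divisors of log discrepancy at most $1$. Any subset of them is the set of exceptional divisors of a projective birational morphism from a $\mathbb Q$-factorial variety. Extracting all of them gives a *terminalization*. A $\mathbb Q$-factorial klt pair that is projective and birational over $Z$ has a terminating MMP over $Z$.

**(S2) Special termination** ([Sho, Corollary 4], [Fuj07], [Fuj17, §4.9]). If klt flips terminate in all dimensions at most $d$, then so do lc flips. As in [HL], this is used only in the last line of the proof of Theorem 1.

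**(S3) Vanishing and duality** ([KMM, §1-2], [KM, Corollaries 5.25 and 5.27]). Let $Y$ be klt and let $L$ be a $\mathbb Q$-Cartier Weil divisor. Then $\mathcal O_Y(L)$ is Cohen–Macaulay. If $Y$ is a projective threefold, then $\chi(Y,L)=-\chi(Y,K_Y-L)$. If $f\colon Y\to X$ is projective and birational and $L-K_Y$ is $f$-nef, then $R^if_*\mathcal O_Y(L)=0$ for $i>0$.

**(S4) Terminal points** ([Km88, Corollary 5.2], [Km92]). Terminal threefold singularities are isolated. Let $P\in Y$ be one, of index $r_P$. For every $\mathbb Q$-Cartier Weil divisor $L$, there is an integer $\kappa$ such that $L+\kappa K_Y$ is Cartier at $P$. If $r_P>1$, some divisor with centre $P$ has log discrepancy $1+1/r_P$.

**(S5) Reid's formula** ([Rei, Theorem 10.2]). Let $Y$ be a projective $\mathbb Q$-factorial terminal threefold. Each point $P$ of index $r_P>1$ has a finite *basket* of pairs $Q=(r_Q,w_Q)$ of coprime integers, with $r_Q\mid r_P$, for which the following holds. For real $y$, let $\bar y\in[0,r_Q)$ be its residue modulo $r_Q$, and put
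$$\beta_Q(y)=\frac{\bar y\,(r_Q-\bar y)}{2r_Q}.$$
Then every Weil divisor $L$ satisfies
$$\chi(Y,L)=\chi(\mathcal O_Y)+\frac{L(L-K_Y)(2L-K_Y)+L\cdot c_2(Y)}{12}+\sum_Q\Big(-i_Q\frac{r_Q^2-1}{12r_Q}+\sum_{l=0}^{i_Q-1}\beta_Q(lw_Q)\Big).$$
Here $i_Q\ge0$ is any integer such that $L-i_QK_Y$ is Cartier at the point $P$ to which $Q$ belongs.

Note that $\beta_Q$ is even, continuous, and concave between consecutive multiples of $r_Q$.

## 3. Proof of Theorem 1

The next lemma is a variant of the reductions in [Liu, §5] and [Jia].

**Lemma 4.** *Let $(X,B)$ be klt. Let $E_1,\dots,E_k$ be all the exceptional divisors with $a_i:=a(E_i,X,B)\le1$. Choose $\alpha_i\in[a_i,1]$, with $\alpha_i>a_i$ for at least one $i$. Then there are an index $s$ and an enc pair $(X',B')$, with $X'$ birational to $X$, such that*
$$a_s\le\operatorname{mld}(X',B')<\alpha_s,$$
*and every coefficient of $B'$ is a coefficient of $B$ or one of the numbers $1-\alpha_i$.*

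*Proof.* Let $(Y,B_Y)$ be a terminalization with its crepant boundary, and put $F=\sum(\alpha_i-a_i)E_i$. For small $t>0$, run a terminating MMP over $X$ for $K_Y+B_Y+tF\equiv_X tF$. By the negativity lemma it contracts $F$.

Let $g\colon Y'\to X'$ be its first divisorial contraction, and keep the same names for divisors on $Y'$. Since $g$ is $F$-negative, it contracts a component $E_s$ of $F$. Put $B'=g_*(B_Y-F)$. This boundary has the required coefficients.

The pair $(X',g_*B_Y)$ is crepant to $(X,B)$, and $B'\le g_*B_Y$. Hence $a(G,X',B')\ge a(G,X,B)$ for every $G$. In particular, every exceptional divisor over $X'$ other than $E_s$ has log discrepancy greater than $1$.

Finally, $K_{Y'}+B_Y-F\equiv_X-F$ is $g$-ample, and $E_s$ has coefficient $1-\alpha_s$ in $B_Y-F$. Therefore $a(E_s,X',B')<\alpha_s\le1$. ∎

*Proof of Theorem 1.* Suppose that $(X_n,B_n)\to Z_n\leftarrow(X_{n+1},B_{n+1})$ is an infinite sequence of klt flips in dimension $d$. Log discrepancies do not decrease under flips. So, after truncating, the exceptional divisors of log discrepancy at most $1$ form a fixed set $E_1,\dots,E_k$. Put $a_i(n)=a(E_i,X_n,B_n)$ and $\alpha_i=\lim_n a_i(n)$.

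Suppose that for every $n$ some $a_i(n)$ is less than $\alpha_i$. Lemma 4 gives enc pairs with coefficients in a fixed finite set and with mld in $[a_s(n),\alpha_s)$. One index $s$ occurs infinitely often, contradicting hypothesis 1. After truncating again, we therefore have $a_i(n)=\alpha_i$ for all $i$ and $n$.

Let $Y_n$ be a terminalization of $(X_n,B_n)$, and run a terminating MMP over $Z_n$ for its crepant boundary. There is at least one step, because $K_{X_n}+B_n$ is not nef over $Z_n$. The output $Y_{n+1}$ maps crepantly to the log canonical model $X_{n+1}$.

A divisor contracted by this MMP would have its log discrepancy strictly increased. But every divisor on $Y_n$ is either a divisor on $X_n$ or one of the $E_i$, so its log discrepancy is unchanged. Hence all the steps are $\mathbb Q$-factorial terminal flips, and $Y_{n+1}$ is a terminalization of $(X_{n+1},B_{n+1})$. Iterating contradicts hypothesis 2.

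Thus klt flips terminate in dimension $d$. By taking products with projective spaces, they also terminate in lower dimensions. Now apply (S2). ∎

## 4. Proofs of Theorems 3 and 2

Throughout, "bounded" means bounded in terms of $\Gamma$ and $\epsilon$. We use that the nonzero elements of $\Gamma$ are bounded away from $0$, and that the finite sums of elements of $\Gamma$ form a DCC set.

Steps 1–3 either prove Theorem 3 outright or bound the number of basket terms that matter in Riemann–Roch. Steps 4–6 deduce the theorem from that bound.

### Setup

Let $f\colon Y\to X$ extract $E$ as in (S1), and write $K=K_Y$. Since $X$ is $\mathbb Q$-factorial, $E$ is the whole exceptional locus and $-E$ is $f$-ample. Write
$$K+\sum_j b_jB_j+bE=f^*(K_X+B),\qquad b=1-\operatorname{mld}(X,B)\in(0,1),$$
where the $B_j$ are the strict transforms of the components of $B$. By the enc condition, $(Y,\sum b_jB_j+bE)$ is terminal. In particular, $Y$ is terminal.

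For a Weil divisor $L$ on $Y$, define $\lambda(L)\in\mathbb Q$ by
$$L=f^*f_*L-\lambda(L)E.$$
The map $\lambda$ is additive, and $\lambda(-E)=1$. Its value on the strict transform of a divisor $D$ is $\operatorname{ord}_ED$. Put
$$A=a(E,X,0)\ge\epsilon,\qquad \mu=\lambda(K)=1-A,\qquad\lambda_j=\lambda(B_j)\ge0.$$
Then
$$b=\mu+\sum_j b_j\lambda_j. \tag{1}$$

**It suffices to bound $A$ from above and the nonzero values of $|\lambda|$ from below.** Indeed, the image of $\lambda$ is then $\frac1n\mathbb Z$ with $n$ bounded, and it contains $A$ and every $\operatorname{ord}_ED$.

Let $P\in Y$ have index $r_P>1$. Write $\kappa_P(L)$ for an integer such that $L+\kappa_P(L)K$ is Cartier at $P$. It is well defined modulo $r_P$.

Choose a divisor $G$ with centre $P$ and $a(G,Y,0)=1+1/r_P$. The coefficient of $G$ in the pullback of $K$ is $-1/r_P$ modulo $\mathbb Z$. Hence $\kappa_P(L)\equiv r_P\operatorname{ord}_GL\pmod{r_P}$. We fix the representatives
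$$\kappa_P(K)=-1,\qquad\kappa_P(B_j)=r_P\operatorname{ord}_GB_j\ge0,\qquad k_P:=\kappa_P(E)=r_P\operatorname{ord}_GE\ge0.$$
The inequality $a(G,X,B)>1$ now reads
$$\sum_j b_j\kappa_P(B_j)+b\,k_P<1. \tag{2}$$
In particular, the integers $\kappa_P(B_j)$ are bounded.

### Step 1. Curves covering $E$

Let $S$ be the minimal resolution of the normalization of $E$, with its map $\pi\colon S\to Y$. By adjunction,
$$\pi^*(K+E)=K_S+\Delta\quad\text{with }\Delta\ge0.$$
Put $H=\pi^*(-E)$. We choose a curve $C\subset S$ as follows.

- If $f(E)$ is a curve, let $C$ be a component of a general fibre of $S\to f(E)$.
- If $f(E)$ is a point, then $-K_S\equiv AH+\Delta$ is big. So $S$ is $\mathbb P^2$ or has a $\mathbb P^1$-fibration. Let $C$ be a general line or a general fibre, respectively.

Put $h=H\cdot C>0$. In every case,
$$\pi^*L\cdot C=\lambda(L)h,\qquad Ah=-(K_S+\Delta)\cdot C\le3.$$

Suppose that $\pi(C)$ contains no point of index greater than $1$. By (S4), every Weil divisor $L$ is Cartier along $\pi(C)$, so $\lambda(L)h\in\mathbb Z$. In particular $h\ge1$, and hence $A\le3$. Also, every nonzero $|\lambda(L)|$ is at least $1/h\ge\epsilon/3$. So Theorem 3 holds in this case.

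Since $Y$ has finitely many singular points, this settles the cases where $f(E)$ is a curve or $S=\mathbb P^2$. **From now on, $f(E)=x$ is a point, $C$ is a general fibre of a $\mathbb P^1$-fibration, and $\pi(C)$ passes through a fixed point $P_0$ of index greater than $1$.** Thus
$$Ah=2-\Delta\cdot C,\qquad h\le2/\epsilon. \tag{3}$$

The image of $\lambda$ depends only on a Zariski neighbourhood of $x$. After shrinking, compactifying, and resolving away from $x$, we may assume that $X$ is projective and smooth outside $x$. The boundary will be used only near $E$.

Put $V=E^3=H^2>0$. For a divisor $D$ on $S$, or on a smooth blow-up of $S$, we have
$$H\cdot D=0\ \text{ and }\ C\cdot D\ge1\quad\Longrightarrow\quad -D^2\ge V/h^2. \tag{4}$$
To see this, note that $H^\perp$ is negative definite by the Hodge index theorem. It contains $D$ and $C-(h/V)H$, and the latter has square $-h^2/V$. Now apply Cauchy–Schwarz.

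### Step 2. An upper bound for $bV$

We prove that
$$bV\le2h^2\le8/\epsilon^2. \tag{5}$$

Let $\rho\colon W\to Y$ be a projective resolution that is an isomorphism over the smooth locus and satisfies $\mathfrak m_{P_0}\mathcal O_W=\mathcal O_W(-Z)$. Let $E_W$ be the strict transform of $E$. Apply (4) to the pullback of $Z$ to a blow-up of $S$ that dominates $E_W$. This gives
$$V/h^2\le-Z^2\cdot E_W=Z^2\cdot(\rho^*E-E_W).$$
Since $(Y,bE)$ is terminal, $b(\rho^*E-E_W)\le K_{W/Y}$. Every $\rho$-exceptional prime divisor $G$ maps to a point, and $-Z$ is $\rho$-nef, so $Z^2\cdot G\ge0$. Therefore
$$bV/h^2\le Z^2\cdot K_{W/Y}.$$

It remains to show that $Z^2\cdot K_{W/Y}\le2$. This is a form of Northcott's inequality for Hilbert coefficients; compare [Kk09]. Here is a direct proof.

Let $M$ be very ample on $Y$, and let $\Theta$ be the intersection of two general members of $|M|$ through $P_0$. This curve is Cohen–Macaulay and smooth outside $P_0$, so it is reduced. Its normalization $\tilde\Theta$ is the intersection of the corresponding members of the free system $|\rho^*M-Z|$.

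By the Koszul complex, $\Theta$ has the same Euler characteristic as a smooth complete intersection of the same type that avoids $\operatorname{Sing}Y$. Adjunction therefore gives
$$-2\chi(\mathcal O_\Theta)=(K+2M)M^2,\qquad -2\chi(\mathcal O_{\tilde\Theta})=(K+2M)M^2+(K_{W/Y}-2Z)Z^2.$$
The ideal $\mathfrak m_{P_0}\mathcal O_{\tilde\Theta}$ has colength $Z\cdot\tilde\Theta=Z^3$. The image of $\mathcal O_\Theta$ in the quotient by this ideal consists of the constants. Hence
$$Z^3-\tfrac12Z^2\cdot K_{W/Y}=\operatorname{length}(\mathcal O_{\tilde\Theta}/\mathcal O_\Theta)\ge Z^3-1.$$
This proves (5).

### Step 3. Riemann–Roch along $E$

For a Weil divisor $L$ on $Y$, put $d(L)=\chi(Y,L)-\chi(Y,L-E)\in\mathbb Z$. We claim that
$$d(0)=1,\qquad d(K)\ge0,\qquad d(L)=0\ \text{ whenever }-A<\lambda(L)<0. \tag{6}$$

If $\lambda(L)\ge\mu$, then $L-K$ is $f$-nef, so $\mathcal O_Y(L)$ has no higher direct images.

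If $\lambda(L)<1$, then $f_*\mathcal O_Y(L)=\mathcal O_X(f_*L)$. Indeed, a local section $u$ of the right side satisfies $\operatorname{div}_Y(u)+L\ge-\lambda(L)E$. The divisor on the left is integral, so it is effective.

It follows that
$$\chi(Y,L)=\chi(X,f_*L)$$
when $\mu\le\lambda(L)<1$. Apply this to $K-L$ and use duality (S3) on both $Y$ and $X$. We find that the same equality holds when $-A<\lambda(L)\le0$.

If $-A<\lambda(L)<0$, then $L$ lies in the second range and $L-E$ lies in the first. They have the same pushforward, so $d(L)=0$. Next, $d(0)=\chi(\mathcal O_X)-\chi(\mathfrak m_x)=1$. Finally, $d(K)$ is the length of $f_*\mathcal O_Y(K)/f_*\mathcal O_Y(K-E)$. This proves (6).

For $Q$ in the basket of $P$, write $\kappa_Q=\kappa_P$ and $k_Q=k_P$. In (S5) we have $i_Q\equiv-\kappa_Q(L)$, and passing from $L$ to $L-E$ replaces $i_Q$ by $i_Q+k_Q$. Subtracting the two formulas gives
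$$d(L)=c+\tfrac12\lambda(L)\big(\lambda(L)+A\big)V-\sum_Q\sum_{l=0}^{k_Q-1}\beta_Q\big((\kappa_Q(L)-l)w_Q\big), \tag{7}$$
where $c$ does not depend on $L$. The middle term is $\frac12L(L-K-E)E$.

If $r_Q\mid k_Q$, the inner sum does not depend on $L$. We absorb it into $c$ and discard $Q$. For each remaining $Q$, after changing the sign of $w_Q$ modulo $r_Q$ if necessary, we have
$$0<w_Q<r_Q,\qquad k_Qw_Q\equiv v_Q\pmod{r_Q},\qquad1\le v_Q\le r_Q/2$$
for some integer $v_Q$. Put $\psi_Q(y)=\beta_Q(y)-\beta_Q(y-v_Q)$.

We need three consequences of (7). First, since $\kappa_Q(L+K)\equiv\kappa_Q(L)-1$ and $\mu+A=1$, the inner sums telescope:
$$d(L+K)-d(L)=\mu\big(\lambda(L)+\tfrac12\big)V+\sum_Q\psi_Q\big(\kappa_Q(L)w_Q\big). \tag{8}$$

Second, take $L=0$ in (8). Using (6), the inequality $\mu\le b$, and (5), we get
$$0\le\tfrac14\sum_Qv_Q\le\sum_Q\beta_Q(v_Q)\le1+\tfrac12\mu V\le1+4/\epsilon^2. \tag{9}$$
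So **the number of $Q$'s and the integers $v_Q$ are bounded, and $-2\le\mu V\le8/\epsilon^2$.**

Third, for an integer $y$ we have $\beta_Q(y)\equiv y/2-y^2/(2r_Q)\pmod{\mathbb Z}$. Compute the integer $d(L-E)-d(L)-d(-E)+d(0)$ by (7). The middle term contributes $\lambda(L)V$. Each of the $k_Q$ terms belonging to $Q$ contributes $-\kappa_Q(L)k_Qw_Q^2/r_Q$ modulo $\mathbb Z$. Hence
$$\lambda(L)V-\sum_Q\frac{\kappa_Q(L)\,v_Q^2}{r_Q}\in\mathbb Z. \tag{10}$$

*Example, as a check on signs.* For $X=\frac1{13}(3,4,5)$ we have $\mu=\frac1{13}$ and $V=\frac{169}{60}$. The values of $(r_Q,w_Q,k_Q)$ are $(3,1,1)$, $(4,1,1)$ and $(5,2,3)$, so every $v_Q$ is $1$. Then $\sum\beta_Q(v_Q)=\frac{133}{120}=1+\frac12\mu V$. For $L=K$, the expression in (10) is $\frac{13}{60}+\frac13+\frac14+\frac15=1$.

In Steps 4 and 5 we argue by contradiction along a sequence of pairs. By (9), we may pass to a subsequence on which the number of $Q$'s and the $v_Q$ are constant, and each $r_Q$ is either constant or tends to infinity. Call $Q$ *large* in the second case. Let $R$ be the product of the constant $r_Q$.

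### Step 4. $bV$ is bounded away from zero, and $A$ is bounded

Suppose that $bV\to0$. For $L=K$ and $L=B_j$, put
$$n(L)=\lambda(L)V-\sum_{Q\text{ large}}\frac{\kappa_Q(L)\,v_Q^2}{r_Q}.$$
By (10), $n(L)\in\frac1R\mathbb Z$. We have $n(K)\ge\mu V\ge-2$. Since $\lambda_j\ge0$ and the $\kappa_Q(B_j)$ are bounded, eventually $n(B_j)>-1/R$ for all $j$, and hence $n(B_j)\ge0$. By (1),
$$n(K)+\sum_jb_j\,n(B_j)=bV+\sum_{Q\text{ large}}\Big(1-\sum_jb_j\kappa_Q(B_j)\Big)\frac{v_Q^2}{r_Q}.$$
The left side lies in a fixed DCC set. By (2), the right side is positive and tends to $0$. This is a contradiction.

So $bV\ge\gamma$ for some $\gamma=\gamma(\Gamma,\epsilon)>0$. Since $b<1$, we obtain
$$A=1-\mu\le1+2/V\le1+2/\gamma.$$

### Step 5. $b$ is bounded away from zero

Suppose that $b\to0$. By Step 4, $V\to\infty$. Since $-2/V\le\mu\le b$, we have $\mu\to0$. By (1), $\lambda_j\to0$ uniformly in $j$.

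*(a) Eventually $P_0$ is the only point of index greater than $1$ on $\pi(C)$.*

Since $C$ is general, each such point is the image of a curve $\sigma\subset S$ with $\sigma\cdot C\ge1$. Put $q=-\sigma^2$, and let $e$ be the coefficient of $\sigma$ in $\Delta$. By (4), $q\ge V/h^2$. By adjunction,
$$0=(K_S+\Delta)\cdot\sigma\ge q-2-eq,$$
so $e\ge1-2h^2/V$. If there were two such points, (3) would give $Ah\le4h^2/V$. Then $V\le4h/A\le8/\epsilon^2$, contradicting $V\to\infty$.

*(b) Eventually $\mu>0$.*

By (a), the divisor $B_j+\kappa_{P_0}(B_j)K$ is Cartier along $\pi(C)$. Its degree on $C$ is the integer $(\lambda_j+\kappa_{P_0}(B_j)\mu)h$. This tends to $0$ uniformly in $j$, so eventually it vanishes for all $j$. Then (1) becomes
$$b=\mu\Big(1-\sum_jb_j\kappa_{P_0}(B_j)\Big),$$
and (2) shows that $\mu>0$.

*(c) The contradiction.*

Pass to a subsequence on which $w_Q/r_Q\to\theta_Q\in[0,1]$ for each large $Q$. Fix $\eta>0$ smaller than every nonzero $\theta_Q$ and satisfying $\eta\sum_Qv_Q<1$. By Dirichlet's approximation theorem, there are a positive multiple $m$ of $R$ and integers $p_Q$ such that $|m\theta_Q-p_Q|<\eta$ for all large $Q$. We take $p_Q=0$ when $\theta_Q=0$.

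By (b) and (6), eventually $d(-iK)=0$ for $1\le i\le m+1$. So the left side of (8) is $1$ for $L=-K$ and $0$ for $L=-(m+1)K$. Subtracting gives
$$1=m\mu^2V+\sum_Q\Big(\psi_Q(w_Q)-\psi_Q\big((m+1)w_Q\big)\Big). \tag{11}$$
The terms with $r_Q$ constant vanish, because $r_Q\mid m$.

Fix a large $Q$ and drop the subscript. Put $y=(m+1)w-pr$. Eventually $|y-w|<\eta r$. Also $y\ge\min(w,v)$ eventually: if $\theta=0$, then $y=(m+1)w$, and if $\theta>0$, then $y/r$ has a positive limit.

The periodic function $\psi$ has slope $1-v/r$ on $[0,v]$ and slope $-v/r$ on $[v,r]$. Hence $t\mapsto\psi(t)+vt/r$ is nondecreasing on $\mathbb R$ and constant on $[v,r]$. Since $w<r$ and $y\ge\min(w,v)$, its value at $y$ is at least its value at $w$. Thus
$$\psi(w)-\psi\big((m+1)w\big)=\psi(w)-\psi(y)\le\frac{v(y-w)}r<\eta v.$$

Now (11) gives $1\le m\mu^2V+\eta\sum_Qv_Q$. But $m$ is fixed, $\mu V$ is bounded and $\mu\to0$. This contradicts the choice of $\eta$.

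### Step 6. The nonzero values of $|\lambda|$ are bounded away from zero

By (2) and Step 5, the integers $k_Q<1/b$ are bounded. By (9), $T=\sum_Qk_Q$ is therefore bounded. There are at most $T$ of the $Q$'s. Put $J=2T+3$.

Let $L$ be a Weil divisor with $\lambda(L)<0$. By Dirichlet's theorem, there is an integer $m$ with $1\le m\le J^T$ such that, for every $Q$,
$$m\,\kappa_Q(L)w_Q\equiv\xi_Q\pmod{r_Q}\qquad\text{with }|\xi_Q|<r_Q/J.$$
Put $\ell=m\lambda(L)$, and define for real $t$
$$\Phi(t)=c+\tfrac12t\ell(t\ell+A)V-\sum_Q\sum_{l=0}^{k_Q-1}\beta_Q(t\xi_Q-lw_Q).$$
By (7), $\Phi(t)=d(tmL)$ when $t$ is an integer.

As $t$ runs over $[1,J]$, each argument $t\xi_Q-lw_Q$ moves by less than $r_Q$. So each of the $T$ periodic terms has at most one corner on $[1,J]$. One of the $T+1$ intervals
$$[1,3],\ [3,5],\ \dots,\ [J-2,J]$$
therefore has no corner in its interior. On that interval every periodic term is concave, and $\ell^2V>0$. So $\Phi$ is strictly convex there, and it cannot vanish at all three integers of the interval.

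Hence $d(tmL)\ne0$ for some integer $t$ with $1\le t\le J$. By (6), $tm\lambda(L)\le-A$. Therefore
$$|\lambda(L)|\ge\epsilon/J^{T+1}.$$
Replacing $L$ by $-L$ handles positive values. Together with the bound on $A$ from Step 4, this proves Theorem 3. ∎

### Proof of Theorem 2

Mlds of enc pairs are positive, so a strictly increasing sequence of them is bounded below by some $\epsilon>0$. A small $\mathbb Q$-factorialization preserves the coefficients, the enc property and the mld. By Theorem 3 and (1), an mld that is at least $\epsilon$ has the form
$$A-\frac1N\sum_jn_jb_j,\qquad A\in\tfrac1N\mathbb Z\cap(0,N],\quad n_j\in\mathbb Z_{\ge0},\quad b_j\in\Gamma.$$
The first term lies in a finite set, and the subtracted term lies in a DCC set. So these numbers satisfy the ACC. ∎

If $\Gamma$ is finite, only finitely many numbers of this form are positive. This proves the discreteness statement of Section 1.

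## 5. Two consequences

Part (a) below is [HL, Corollary 1.7]. Part (b) is a gap theorem, due to Jiang [Jia] for $B=0$ and to Han–Liu–Luo [HLL] for pairs. Our argument does not give the optimal constant found in [LX].

**Corollary 5.** *Fix a DCC set $\Gamma\subset[0,1]$, and consider klt threefold pairs with coefficients in $\Gamma$.*

*(a) Fix $k$. Among the pairs whose exceptional log discrepancies take at most $k$ values in $[0,1]$, all these values lie in one ACC set.*

*(b) There is $\delta>0$ such that $\operatorname{mld}(X,B)<1$ implies $\operatorname{mld}(X,B)\le1-\delta$.*

*Proof.* (a) Suppose not. After passing to a subsequence, we get pairs $(X_n,B_n)$ whose values in $[0,1]$ are $u_1(n),\dots,u_p(n)$. We may assume that each sequence $u_i(n)$ is either strictly increasing or nonincreasing, and that at least one is strictly increasing.

Apply Lemma 4 to $(X_n,B_n)$ with the following targets. For a divisor of log discrepancy $u_i(n)$, take $\alpha=\lim u_i$ if $u_i$ is strictly increasing, and $\alpha=u_i(n)$ otherwise. The resulting enc pairs have coefficients in a fixed DCC set. For one strictly increasing $u_s$ and infinitely many $n$, their mlds lie in $[u_s(n),\lim u_s)$. This contradicts Theorem 2.

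(b) Apply Lemma 4 with all $\alpha_i=1$. It gives an enc pair with coefficients in $\Gamma\cup\{0\}$ whose mld lies in $[\operatorname{mld}(X,B),1)$. By Theorem 2, such mlds are bounded away from $1$. ∎
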